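# Occupation time of the random acceleration model: a chord identity and the ordering of all moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** For Brownian motion, the occupation time $T_+$ of the positive half-axis and the time $T_m$ of the maximum have the same distribution. For the random acceleration model the two distributions are close but different, as a comparison of low-order moments has shown. In this paper we derive an exact identity of Spitzer type that relates $T_+$ to the time the trajectory spends above its own chord. We use it to prove that every moment of $T_+$ of order $n\ge2$ is strictly smaller than that of $T_m$. The same holds for all even central moments and for the moment generating function. The two distributions have the same tail exponent $1/4$, and their tail amplitudes differ by more than one percent.

## 1. Introduction

The time a fluctuating quantity spends on one side of a threshold is a basic observable in transport and persistence problems [1]. For Brownian motion it obeys Lévy's arcsine law, and so does the time of the maximum [2]. This coincidence is explained by the identities of Sparre Andersen and Spitzer [3, 4], which rely on exchangeable increments and do not apply to a particle with inertia.

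The simplest model with inertia is the randomly accelerated particle, which also describes semiflexible polymers and fluctuating interfaces [1, 5]. Its first-passage properties are well understood [5–8]. Majumdar, Rosso and Zoia [9] showed that, for trajectories of duration $t$ with zero initial and final velocity, $T_m/t$ has the Beta$(\frac14,\frac14)$ distribution. As in [10, 11], $T_m$ denotes this variable throughout, while $T_+$ refers to a particle with free final velocity.

Ouandji Boutcheng et al. [10] considered a particle starting at rest at the origin and found

$$\langle T_+^2\rangle=\frac{3^{3/2}}{4\pi}\,t^2<\frac5{12}\,t^2=\langle T_m^2\rangle. \tag{1}$$

Burkhardt [11] extended the calculation to five moments, the last two by numerical integration, and observed the same inequality at orders 3, 4 and 5. We know of no published comparison at higher order.

Here we prove the inequality at all orders. The tool is an exact relation between $T_+$ and the occupation time of the trajectory measured from its chord. Related structures are known in other problems: an analogue of Sparre Andersen's formula for the persistence of integrated random walk bridges [12], and infinite divisibility in the Burgers equation with Brownian data [13]. Our relation has the form of a Markov–Krein identity [14]. Its proof uses a boundary value problem with a shift, a classical technique [15].

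Sec. 2 sets up the integral equations, and Sec. 3 derives the chord identity. In Sec. 4 we bound the distribution of the chord occupation time, and in Sec. 5 we compare $T_+$ with $T_m$. Sec. 6 contains concluding remarks. Two technical steps are carried out in the appendices.

## 2. Integral equations for analyzing the occupation time

The particle obeys $\ddot x=\eta(t)$, where $\eta$ is Gaussian white noise with $\langle\eta(t)\eta(t')\rangle=2\gamma\delta(t-t')$. It starts at $x=0$ with velocity $v$, and $\langle\cdot\rangle_v$ denotes the corresponding average. Rescaling $x$, we take $\gamma=\frac12$, so that

$$x(t)=vt+X(t),\qquad X(t)=\int_0^tB(u)\,du,$$

with $B$ a standard Brownian motion.

Let $T_\pm$ be the times spent on the two half-axes up to time $t$. For $s_\pm>0$ define

$$A(t)=s_+T_++s_-T_-,\qquad \sigma(z)=s_+z+s_-(1-z),\qquad Q(v)=\int_0^\infty\langle e^{-A(t)}\rangle_v\,dt.$$

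Thus $Q$ is the Laplace transform in $t$ of the generating function of [10]. For $v=0$ the law of $\tau=T_+/t$ does not depend on $t$, and $Q(0)=\langle1/\sigma(\tau)\rangle$.

We use the following results of McKean [6]. For $v\neq0$ the zeros of $x$ form a sequence $0<t_1<t_2<\dots$ tending to infinity. The velocities $v_n$ at these times are nonzero and alternate in sign. The pair $(t_1,|v_1|)$ has density $u\,k_t(|v|,u)$ at $(t,u)$, where

$$k_t(b,u)=\frac{\sqrt3}{\pi t^2}\,e^{-2(b^2-bu+u^2)/t}\operatorname{erf}\sqrt{6bu/t}. \tag{2}$$

For $v=1$, the density of $|v_1|$ is $3u^{3/2}/[2\pi(1+u^3)]$.

Now fix the path $B$ and vary $v$. Put $Y(t)=X(t)/t$ and $W(t)=B(t)-Y(t)$. These are centered Gaussian variables with variances $t/3$ and covariance $t/6$. The particle is at the origin at time $t$ exactly when $v=-Y(t)$, and its velocity is then $W(t)=t\dot Y(t)$. Changing variables from $v$ to $t$ therefore gives, almost surely,

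$$\int dv\sum_{n\ge1}\frac{H(t_n,v)}{|v_n|}=\int_0^\infty\frac{dt}{t}\,H\big(t,-Y(t)\big). \tag{3}$$

Here $H$ is any nonnegative or absolutely integrable function, and it may depend on the path.

For $v=-Y(t)$, the trajectory on $[0,t]$ is $X$ minus its chord. Let $\xi_t$ be the fraction of $[0,t]$ during which $X$ lies above this chord. By scaling, $\xi_t$ has the law of

$$\xi=\int_0^1\theta\big(Z(u)\big)\,du,\qquad Z(u)=X(u)-uX(1),$$

where $\theta$ is the step function.

The integral equations we need involve the operator

$$K_sg(v)=\langle e^{-st_1}g(v_1)\rangle_v .$$

They simplify in terms of $\hat g(q)=\int e^{iqv}g(v)\,dv$ and the variable

$$w_s(q)=sq+q^3/6,$$

which is the cubic phase of the Airy functions used in [5, 7, 11]. Let $\mathcal A_\pm(s)$ consist of the functions of real $q$ which, as functions of $w=w_s(q)$, extend analytically to the half-plane $\pm\operatorname{Im}w>0$, are continuous on its closure, and vanish at infinity. Let $\mathcal G$ consist of the functions with $|g(v)|\le Ce^{-c|v|}$ for some $C,c>0$. Relations between functions of $v$ are meant almost everywhere, which is sufficient because $v_1$ has a density.

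**Lemma 1.** *Let $g\in\mathcal G$ and $s>0$. Then $g=K_sg$ on $v>0$ if and only if $\hat g\in\mathcal A_-(s)$. Likewise, $g=K_sg$ on $v<0$ if and only if $\hat g\in\mathcal A_+(s)$.*

The proof is given in Appendix A. Since $\mathcal A_\pm(s)$ are algebras, the lemma lets us exponentiate solutions of these integral equations.

## 3. Occupation time on the half-line

Define

$$\ell(v)=\Big\langle\sum_{n\ge1}\frac{e^{-A(t_n)}}{|v_n|}\Big\rangle_v .$$

By (3), this function is determined by the chord:

$$\ell(v)\,dv=\int_0^\infty\frac{dt}t\,\big\langle e^{-t\sigma(\xi_t)};\,-Y(t)\in dv\big\rangle. \tag{4}$$

**Theorem 1 (chord identity).** *For a particle starting at rest at the origin and all $s_\pm>0$,*

$$\Big\langle\frac1{s_+\tau+s_-(1-\tau)}\Big\rangle=\frac1{s_+s_-}\exp\big\langle\ln[s_+\xi+s_-(1-\xi)]\big\rangle. \tag{5}$$

*For an arbitrary initial velocity,*

$$Q(v)=\frac{P(v)}{s_+}+\frac{1-P(v)}{s_-}, \tag{6}$$

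*where $P$ is the distribution function of the infinitely divisible law with characteristic function $F(q)=\exp\int(e^{iqv}-1)\,\ell(v)\,dv$.*

*Proof.* Write $\Delta=s_+-s_-$, $s_0=\min(s_+,s_-)$, $w_\pm=w_{s_\pm}$ and $M=\exp\langle\ln\sigma(\xi)\rangle$. A subscript $s$ on $\ell$, $F$ or $P$ refers to the case $s_+=s_-=s$. In that case (4) gives

$$\ell_s(v)=\frac{e^{-\sqrt{6s}|v|}}{|v|},\qquad F_s(q)=\frac{sq}{w_s(q)}.$$

In general $\ell\le\ell_{s_0}$, so $F$ is well defined and $P$ has exponential tails.

*Step 1: analyticity of $F$.* Let $g_\pm=\ell-\ell_{s_\pm}$. Inserting the bound $|e^{-t\sigma}-e^{-ts_\pm}|\le|\Delta|\,t\,e^{-s_0t}$ in (4) shows that $g_\pm\in\mathcal G$.

For $v>0$ the particle is on the positive side until $t_1$. By the strong Markov property, $\ell$ and $\ell_{s_+}$ both satisfy $\ell=K_{s_+}(|v|^{-1}+\ell)$ for $v>0$. Hence $g_+=K_{s_+}g_+$ on $v>0$. In the same way $g_-=K_{s_-}g_-$ on $v<0$. Lemma 1 gives $\hat g_\pm\in\mathcal A_\mp(s_\pm)$.

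Moreover,

$$\hat g_\pm(0)=\int_0^\infty\frac{dt}t\,\big\langle e^{-t\sigma(\xi)}-e^{-ts_\pm}\big\rangle=\ln\frac{s_\pm}M .$$

Since $F=F_{s_\pm}\exp[\hat g_\pm-\hat g_\pm(0)]$, we obtain

$$\frac{F(q)}q=M\,\frac{e^{\hat g_+(q)}}{w_+(q)}=M\,\frac{e^{\hat g_-(q)}}{w_-(q)}. \tag{7}$$

In particular $F$ is integrable, so $P$ is continuous.

*Step 2: identification of $P$.* The functions $d_\pm=P-P_{s_\pm}$ belong to $\mathcal G$, and by (7)

$$\hat d_\pm=\frac{i(F-F_{s_\pm})}q=\frac{i\,(Me^{\hat g_\pm}-s_\pm)}{w_\pm}.$$

The numerator on the right is bounded and analytic in the relevant half-plane, and the quotient is continuous on the real axis. If the denominator is replaced by $w_\pm\mp i\epsilon$, with $\epsilon>0$, the quotient lies in $\mathcal A_\mp(s_\pm)$ and is dominated on the real axis by $|\hat d_\pm|$. Letting $\epsilon\to0$ in the Cauchy integral criterion of Appendix A gives $\hat d_\pm\in\mathcal A_\mp(s_\pm)$. By Lemma 1, $d_\pm=K_{s_\pm}d_\pm$ on $\pm v>0$.

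Now consider

$$f(v)=\Big\langle\int_0^\infty s_+\,\theta(x(t))\,e^{-A(t)}\,dt\Big\rangle_v .$$

This function is bounded, and it is continuous by dominated convergence. Stopping at $t_1$ gives

$$f=1-K_{s_+}1+K_{s_+}f\quad(v>0),\qquad f=K_{s_-}f\quad(v<0). \tag{8}$$

When $s_+=s_-=s$ we have $f=P_s$, since both equal $\int_0^\infty se^{-st}\Pr(Y(t)<v)\,dt$. So $P_{s_+}$ satisfies the first equation in (8), and $P_{s_-}$ satisfies the second. Adding the equations for $d_\pm$ shows that $P$ satisfies both.

Iterating, we find

$$(P-f)(v)=\big\langle e^{-A(t_n)}(P-f)(v_n)\big\rangle_v .$$

The right side tends to zero because $t_n\to\infty$. By continuity, $P=f$ everywhere. Equation (6) now follows from $\int_0^\infty[s_+\theta(x)+s_-\theta(-x)]\,e^{-A}\,dt=1$.

*Step 3: the value at $v=0$.* Fourier inversion gives

$$P(0)=\frac12+\frac i{2\pi}\,\mathrm{PV}\!\int\frac{F(q)}q\,dq .$$

We use $\Delta\,dq=dw_+-dw_-$ and the two forms in (7). The functions $w_\pm$ are odd, so symmetric cutoffs are preserved, and

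$$\Delta\;\mathrm{PV}\!\int\frac Fq\,dq=M\;\mathrm{PV}\!\int\frac{e^{\hat g_+}-1}{w_+}\,dw_+-M\;\mathrm{PV}\!\int\frac{e^{\hat g_-}-1}{w_-}\,dw_- .$$

Close the first contour in the lower half-plane and the second in the upper half-plane. The right side becomes $-i\pi(s_+-M)-i\pi(s_--M)$. Thus $\Delta\,P(0)=s_+-M$, and (6) gives $Q(0)=M/(s_+s_-)$. This is (5). ∎

Identity (5) determines the law of $\tau$ from that of $\xi$. Put $s_+=1-\zeta$ and $s_-=-\zeta$ with $\zeta<0$, and continue analytically in $\zeta$. The right side stays bounded near compact subsets of $(0,1)$. Stieltjes inversion then shows that $\tau$ has on $(0,1)$ the density

$$\frac{\sin[\pi\Pr(\xi\le z)]}{\pi z(1-z)}\;e^{\langle\ln|\xi-z|\rangle}.$$

## 4. Zeros of the trajectory measured from its chord

The advantage of $\xi$ over $\tau$ is that $Z$ has finitely many zeros, whose statistics follow from (2) and (3). Let $N$ be the number of zeros of $Z$ in $(0,1)$.

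Choose $\varphi\ge0$ with $\int_0^\infty\varphi(t)\,dt/t=1$. Applying (3) to the first zero only, and then using scaling in $v$, we get

$$\Pr(N=0)=\int dv\,\Big\langle\frac{\varphi(t_1)}{|v_1|}\Big\rangle_v=\Big\langle\frac1{|v_1|}\Big\rangle_{v=1}=\frac3{2\pi}\int_0^\infty\frac{u^{1/2}\,du}{1+u^3}=\frac12 . \tag{9}$$

On this event $\xi$ equals $0$ or $1$. For the remaining trajectories define

$$e_j=\big\langle(2\xi-1)^{2j}\,\big|\,N\ge1\big\rangle,\qquad \beta_j=\frac{(1/2)_j}{(5/4)_j},$$

where $(a)_j=\Gamma(a+j)/\Gamma(a)$. Note that $\beta_j=\langle(2\omega-1)^{2j}\rangle$ for a Beta$(\frac34,\frac34)$ variable $\omega$.

**Lemma 2.** *For all $j\ge0$, $e_j\ge\frac7{10}\beta_j$.*

*Proof.* On the event $N\ge1$, let $L$ be the last zero of $Z$ in $(0,1)$. Put $a_r(b)=\int_0^\infty k_r(b,u)\,du$. We apply (3), then the strong Markov property at $t_n$, then (3) again. For any $\varphi\ge0$,

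$$\begin{aligned}\int_0^\infty\frac{dt}t\,\big\langle\varphi(tL,\,t-tL);\,N\ge1\big\rangle&=\int dv\,\Big\langle\sum_{n\ge1}\frac{\varphi(t_n,\,t_{n+1}-t_n)}{|v_{n+1}|}\Big\rangle_v\\&=\int_0^\infty\frac{dt'}{t'}\int_0^\infty dr\,\varphi(t',r)\,\big\langle|W(t')|\,a_r(|W(t')|)\big\rangle.\end{aligned}$$

Setting $t'=tz$ and $r=t(1-z)$, we find that $L$ has the density, of total mass $\frac12$,

$$\lambda(z)=\frac2z\sqrt{\frac3{2\pi z}}\int_0^\infty db\;b\,e^{-3b^2/2z}\int_0^\infty du\;k_{1-z}(b,u). \tag{10}$$

To bound the kernel, write

$$e^{2m}\operatorname{erf}\sqrt{6m}=\sqrt{24m/\pi}\;J(m),\qquad J(m)=\int_0^1e^{2m(1-3p^2)}\,dp .$$

We have $J(0)=1$ and $J'(0)=0$, and for $m\ge0$

$$J''(m)\ge4\int_0^{1/\sqrt3}(1-3p^2)^2\,dp=\frac{32}{15\sqrt3}>\frac65 .$$

Hence $J(m)\ge1+\frac35m^2$, and (2) gives

$$k_r(b,u)\ge\frac{6\sqrt2}{\pi^{3/2}}\,\frac{\sqrt{bu}}{r^{5/2}}\;e^{-2(b^2+u^2)/r}\Big(1+\frac{3b^2u^2}{5r^2}\Big).$$

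With this bound the integrals in (10) are gamma functions. Using $\Gamma(\frac34)\Gamma(\frac54)=\pi\sqrt2/4$ and writing $\rho=z/(3+z)$, we obtain

$$\begin{aligned}\lambda(z)&\ge\frac{3^{1/4}}{2\pi}\,z^{-1/4}(1-z)^{-1/2}\Big(1+\frac z3\Big)^{-5/4}\Big(1+\frac9{16}\rho\Big)\\&=\frac{3^{1/4}}{2\pi}\,[z(1-z)]^{-1/4}\,(1-4\rho)^{-1/4}(1-\rho)^{3/2}\Big(1+\frac9{16}\rho\Big).\end{aligned}$$

For $z\le\frac12$ we have $\rho\le\frac17$. In this range

$$(1-4\rho)^{-1/4}(1-\rho)^{3/2}\ge\big(1+\rho+\tfrac52\rho^2\big)\big(1-\tfrac32\rho\big)\ge1-\tfrac12\rho,$$

and $(1-\frac12\rho)(1+\frac9{16}\rho)\ge1$. Therefore

$$\lambda(z)\ge\frac{3^{1/4}}{2\pi}\,[z(1-z)]^{-1/4},\qquad 0<z\le\tfrac12 . \tag{11}$$

The representation

$$Z(u)=-\int_0^1[\min(u,r)-ur]\,dB(r) \tag{12}$$

shows that the law of $Z$ is invariant under $u\to1-u$. So if $L'$ is the first zero, $1-L'$ also has density $\lambda$.

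For $z<\frac12$ the events $L\le z$ and $L'\ge1-z$ are disjoint. On either event $Z$ keeps one sign for a time at least $1-z$, so $\min(\xi,1-\xi)\le z$. Equations (9) and (11) now give

$$\Pr\big(\min(\xi,1-\xi)\le z\,\big|\,N\ge1\big)\ge4\int_0^z\lambda(z')\,dz'\ge c\,\Pr\big(\min(\omega,1-\omega)\le z\big),$$

where

$$c=\frac{3^{1/4}\,\Gamma(3/4)^2}{\pi\,\Gamma(3/2)}=0.7098\ldots$$

Since $(2\xi-1)^{2j}$ is a nonincreasing function of $\min(\xi,1-\xi)$, the lemma follows. ∎

## 5. Comparison with the time of the maximum

**Theorem 2.** *Let the particle start at rest at the origin, and let $T_m/t$ be Beta$(\frac14,\frac14)$ distributed.*

*(a) For every integer $k\ge1$,*

$$\big\langle(T_+-t/2)^{2k}\big\rangle<\big\langle(T_m-t/2)^{2k}\big\rangle .$$

*Consequently $\langle T_+^n\rangle<\langle T_m^n\rangle$ for every integer $n\ge2$, and $\langle e^{-sT_+}\rangle<\langle e^{-sT_m}\rangle$ for every real $s\ne0$.*

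*(b) There is a constant $\kappa$ with $0<\kappa<0.99$ such that*

$$\lim_{n\to\infty}\frac{\langle T_+^n\rangle}{\langle T_m^n\rangle}=\lim_{z\to0}\frac{\Pr(T_+\le zt)}{\Pr(T_m\le zt)}=\kappa .$$

*Proof of (a).* Let

$$\mu_k=\langle(2\tau-1)^{2k}\rangle,\qquad b_k=\langle(2T_m/t-1)^{2k}\rangle=\frac{(1/2)_k}{(3/4)_k}.$$

Set $s_\pm=1\pm\sqrt y$ in (5), with $0\le y<1$. The laws of $\tau$ and $\xi$ are symmetric about $\frac12$, so (9) gives

$$\sum_{k\ge0}\mu_k\,y^k=(1-y)^{-3/4}\exp\Big(-\frac14\sum_{j\ge1}\frac{e_j}j\,y^j\Big). \tag{13}$$

Taking the logarithmic derivative yields a recursion with positive coefficients,

$$k\mu_k=\frac14\sum_{j=1}^k(3-e_j)\,\mu_{k-j}. \tag{14}$$

By (1), $\mu_1=3^{3/2}/\pi-1$. The case $k=1$ of (14) then fixes

$$e_1=7-12\sqrt3/\pi>0.384 .$$

The sequences $b_k$ and $\beta_k$ satisfy

$$(k-\tfrac14)\,b_k=(k-\tfrac12)\,b_{k-1},\qquad(k+\tfrac14)\,\beta_k=(k-\tfrac12)\,\beta_{k-1}. \tag{15}$$

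The first relation implies $\frac34\sum_{i<k}b_i=(k-\frac14)\,b_k+\frac14$. Suppose that $\mu_i\le b_i$ for all $i<k$, which is true for $k=1$. Then (14) gives

$$k\mu_k\le kb_k-\tfrac14(D_k-1),\qquad D_k=\sum_{j=0}^ke_j\,b_{k-j}.$$

It is therefore enough to show that $D_k>1$ for all $k\ge1$.

Let $C_k=\sum_{j=0}^k\beta_jb_{k-j}$. We use $e_0=1$, the bound $e_1-0.7\beta_1>0.104$, Lemma 2 for $j\ge2$, and $b_{k-1}>b_k$. Together they give

$$D_k>E_k\equiv0.7\,C_k+0.404\,b_k .$$

In the sum $kC_k$, write $k=(j+\frac14)+(k-j-\frac14)$ and apply (15) to the two parts. This gives

$$kC_k=kC_{k-1}+\tfrac14(b_k-\beta_k).$$

Since also $b_{k-1}-b_k=b_k/(4k-2)$, we have

$$E_k-E_{k-1}=\frac{b_k}{4k-2}\left[0.7\Big(1-\frac1{2k}\Big)\Big(1-\frac{(3/4)_k}{(5/4)_k}\Big)-0.404\right].$$

The first term in the bracket increases with $k$. It equals $0.399\ldots$ at $k=4$ and $0.431\ldots$ at $k=5$. Hence $E_k$ is smallest at $k=4$, where

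$$b_4=\frac{16}{33}>0.4848,\qquad C_4=\frac{16}{33}+\frac{16}{77}+\frac{16}{105}+\frac{16}{117}+\frac{112}{663}>1.1507 .$$

Thus $E_k\ge E_4>1.001$ for all $k$, and $\mu_k<b_k$ follows by induction.

For the two consequences, expand $T^n$ and $e^{-sT}$ about $T=t/2$. The odd central moments vanish, and the even ones enter with nonnegative coefficients. The coefficient of the second moment is strictly positive.

*Proof of (b).* Let

$$G=\exp\Big(-\frac14\sum_{j\ge1}\frac{e_j}j\Big)=\exp\Big(\frac14\big\langle\ln[4\xi(1-\xi)]\,\big|\,N\ge1\big\rangle\Big).$$

Appendix B shows that $G>0$. By (13), $\sum_k\mu_ky^k\sim G\,(1-y)^{-3/4}$ as $y\to1$. The sequence $\mu_k$ is monotone, so Karamata's Tauberian theorem [16] gives

$$\mu_k\sim\frac G{\Gamma(3/4)}\,k^{-1/4}.$$

On the other hand, $b_k\sim\Gamma(3/4)\,\pi^{-1/2}k^{-1/4}$. Therefore

$$\frac{\mu_k}{b_k}\to\kappa=\frac{\sqrt\pi\,G}{\Gamma(3/4)^2}>0 .$$

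The moment $\mu_k$ is the Laplace transform, at $k$, of the law of $-\ln(2\tau-1)^2$, and similarly for $b_k$. The same theorem, together with the symmetry about $\frac12$, shows that both tails behave as $z^{1/4}$ and that their ratio tends to $\kappa$. Its Abelian direction, applied to $-\ln\tau$, gives the same limit for the ordinary moments.

Finally, with $\psi$ the digamma function,

$$\sum_{j\ge1}\frac{\beta_j}j=-\big\langle\ln[4\omega(1-\omega)]\big\rangle=\psi(\tfrac54)-\psi(\tfrac34)=4-\pi .$$

Lemma 2 and the bound on $e_1$ give

$$\sum_{j\ge1}\frac{e_j}j>0.7\,(4-\pi)+0.104>0.7048,$$

so $G<0.8385$. Since $\Gamma(3/4)^2/\sqrt\pi>0.8472$, we conclude that $\kappa<0.99$. ∎

## 6. Conclusions

We have shown that the occupation time of a randomly accelerated particle obeys an exact identity of Spitzer type, in which the trajectory is compared with its chord. The inequality between the moments of $T_+$ and $T_m$, previously known up to fifth order, holds at every order and remains strict in the limit of high order. The proof needs the second moment from [10] and no numerical integration.

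The identity also accounts for part of the similarity between the two distributions. The trajectory stays above its chord with probability exactly $\frac14$. Through (13), this gives $T_+$ the tail exponent $\frac14$, which is also the exponent of $T_m$ and the persistence exponent of the model [5, 8].

We have not evaluated the law of $\xi$ or the constant $\kappa$ in closed form. We also have not proved the stronger inequality $\langle\phi(T_+)\rangle\le\langle\phi(T_m)\rangle$ for every convex function $\phi$.

## Appendix A. Proof of Lemma 1

The two statements are exchanged by $v\to-v$, so we prove the first. Write $K=K_s$ and $w=w_s$, and define

$$Sg=\sum_{n\ge1}K^n(g\operatorname{sgn}v),\qquad h=Sg+\theta(v)\,g .$$

By (3),

$$\int dv\sum_{n\ge1}K^n|g|=\int_0^\infty\frac{dt}t\,e^{-st}\,\langle|W\,g(W)|\rangle<\infty .$$

So the series converges absolutely almost everywhere, $h$ is integrable, and $K^nh\to0$. Because $v_1$ and $v$ have opposite signs, the relation $Sg=K(g\operatorname{sgn}v+Sg)$ can be rewritten as

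$$h-Kh=\theta(v)\,(g-Kg).$$

Hence $g=Kg$ on $v>0$ if and only if $h=0$.

We now compute $\hat h$. The covariances of $Y$ and $W$ give

$$\langle e^{-iqY-iq'W}\rangle=e^{-tR},\qquad R=\frac{q^2+qq'+q'^2}6,\qquad s+R=\frac{w(q')-w(q)}{q'-q}.$$

By (3) and Parseval's formula,

$$\begin{aligned}\widehat{Sg}(q)&=\int_0^\infty\frac{dt}t\,e^{-st}\,\big\langle e^{-iqY}\,W\,g(W)\big\rangle\\&=\frac1{2\pi i}\int\hat g(q')\,\partial_{q'}\ln(s+R)\,dq'\\&=\frac1{2\pi i}\,\mathrm{PV}\!\int\hat g(q')\left[\frac{w'(q')}{w(q')-w(q)}-\frac1{q'-q}\right]dq' .\end{aligned}$$

The integrations may be interchanged because $\hat g\in L^2$ and $\partial_{q'}\ln(s+R)=O(1/|q'|)$. The principal values exist because $\hat g$ is smooth.

The Fourier transform of $\theta(v)g$ is

$$\frac12\hat g(q)+\frac1{2\pi i}\,\mathrm{PV}\!\int\frac{\hat g(q')}{q'-q}\,dq' .$$

Adding the two transforms and using the Plemelj formula, we find

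$$\hat h(q)=\Phi\big(w(q)+i0\big),\qquad \Phi(\zeta)=\frac1{2\pi i}\int\frac{\hat g(q')\,dw(q')}{w(q')-\zeta}.$$

Thus $h=0$ if and only if $\Phi$ vanishes in the upper half-plane.

This last condition is equivalent to $\hat g\in\mathcal A_-(s)$, which is the Cauchy integral criterion used in Sec. 3. If $\hat g\in\mathcal A_-(s)$, then $\Phi$ vanishes in the upper half-plane by Cauchy's theorem. Conversely, suppose it vanishes there. The Poisson integral of $\hat g$ in the lower half-plane is then $\Phi(\bar\zeta)-\Phi(\zeta)=-\Phi(\zeta)$, which is analytic. It is continuous on the closed half-plane and vanishes at infinity, because $\hat g$ has these properties on the real axis. ∎

## Appendix B. Positivity of $G$

Let $U(u)=Z(u)/[u(1-u)]$. By (12),

$$U(u)=-\int_0^1h_u(r)\,dB(r),$$

where $h_u$ is the tent function of height 1 with its peak at $u$. Since $\int_0^1h_u=\frac12$, the process $\tilde U=U+\frac12B(1)$ is independent of $B(1)$. For $u<u'$,

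$$\big\langle[\tilde U(u')-\tilde U(u)]^2\big\rangle=\frac{(u'-u)^2}{3u'(1-u)}\le\frac{u'-u}3 .$$

By Kolmogorov's criterion, $\tilde U$ is Hölder continuous on $[0,1]$ with exponent $\frac13$, and its Hölder constant $\Lambda$ has finite mean.

If $N\ge1$ and $\xi\le z<1$, then $0\le\max U\le\Lambda z^{1/3}$. Indeed, a larger maximum would keep $U$ positive on an interval longer than $z$. Given $\tilde U$, this condition confines $B(1)$ to an interval of length $2\Lambda z^{1/3}$. Hence

$$\Pr(N\ge1,\ \xi\le z)\le\sqrt{2/\pi}\;\langle\Lambda\rangle\,z^{1/3}.$$

By symmetry the same bound holds for $1-\xi$. So $\langle\ln[\xi(1-\xi)]\mid N\ge1\rangle$ is finite, and $G>0$. ∎

## References

[1] Bray A J, Majumdar S N and Schehr G 2013 *Adv. Phys.* **62** 225

[2] Lévy P 1939 *Compositio Math.* **7** 283

[3] Sparre Andersen E 1953 *Math. Scand.* **1** 263

[4] Spitzer F 1956 *Trans. Am. Math. Soc.* **82** 323

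[5] Burkhardt T W 1993 *J. Phys. A: Math. Gen.* **26** L1157

[6] McKean H P 1963 A winding problem for a resonator driven by a white noise *J. Math. Kyoto Univ.* **2** 227

[7] Marshall T W and Watson E J 1985 *J. Phys. A: Math. Gen.* **18** 3531

[8] Sinai Y G 1992 *Theor. Math. Phys.* **90** 219

[9] Majumdar S N, Rosso A and Zoia A 2010 Time to reach the maximum for a random acceleration process *J. Phys. A: Math. Theor.* **43** 115001

[10] Ouandji Boutcheng H J, Bouetou T B, Burkhardt T W, Rosso A, Zoia A and Kofane T C 2016 Occupation time statistics of the random acceleration model *J. Stat. Mech.* 053213 (arXiv:1603.06883)

[11] Burkhardt T W 2017 Occupation time of a randomly accelerated particle on the positive half axis: results for the first five moments (arXiv:1708.01606)

[12] Donderwinkel S and Kolesnik B 2024 Sinaĭ excursions: an analogue of Sparre Andersen's formula for the area process of a random walk (arXiv:2403.12941)

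[13] Bertoin J 1998 The inviscid Burgers equation with Brownian initial velocity *Commun. Math. Phys.* **193** 397

[14] Cifarelli D M and Regazzini E 1990 *Ann. Stat.* **18** 429; Kerov S V 1998 Interlacing measures *Am. Math. Soc. Transl. Ser. 2* **181** 35

[15] Gakhov F D 1966 *Boundary Value Problems* (Oxford: Pergamon)

[16] Feller W 1971 *An Introduction to Probability Theory and its Applications* vol II, 2nd ed (New York: Wiley) Sec. XIII.5
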